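# The canonical base property fails in reducts of algebraically closed fields of every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrushovski, Palacín and Pillay constructed an $\aleph_1$-categorical theory without the canonical base property (CBP), interpretable in $\mathrm{ACF}_0$. They suggested that every theory interpretable in $\mathrm{ACF}_p$, $p>0$, might have the CBP. We show that this is false for every $p$. In our examples every definable group is definably isomorphic to an algebraic group over a strongly minimal field, so the group version of the CBP does not imply the CBP. In place of derivations we use an algebraic graph that is sparse away from its algebraic points. Sparsity follows from a height inequality over function fields.

## 1. Introduction

A stable theory of finite rank has the *canonical base property* if, whenever $c=\mathrm{Cb}(\mathrm{stp}(t/s))$, the type $\mathrm{stp}(c/t)$ is almost internal to the family of types of $U$-rank one. The property holds for compact complex manifolds (Pillay [Pi2], using theorems of Campana and Fujiki) and for the finite rank part of $\mathrm{DCF}_0$ (Pillay–Ziegler [PZ]). It was named by Moosa and Pillay [MP]. Chatzidakis [Ch] showed that $\mathrm{stp}(c/t)$ is always analysable in the nonmodular types of rank one.

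The CBP implies the following *group version* ([PZ]; [HPP, Fact 1.3]): a stationary type in a definable group with finite stabilizer is almost internal to the types of rank one.

### Previous results

Hrushovski, Palacín and Pillay [HPP] gave the first theory of finite rank without the CBP. It is $\aleph_1$-categorical, is interpretable in $\mathrm{ACF}_0$, and also fails the group version. They also showed that rigidity of the definable Galois groups implies a strong form of the CBP, and Palacín and Pillay [PP] proved a converse. Further counterexamples followed.

* Loesch [Lo1, Lo2] studied additive covers of $\mathbb C$ and found infinitely many without the CBP.
* Blossier and Jimenez [BJ] found a CM-trivial example, interpretable in Baudisch's group.
* Loesch and Palacín [LP] found rings and pure groups without the CBP, coming from fields of characteristic zero or from Baudisch's construction.

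The examples derived from Baudisch's construction interpret no infinite field. By the restricted trichotomy theorem [CHY], they are not interpretable in an algebraically closed field. Every example listed above contains a definable group that is not almost internal to the types of rank one.

The Question in [HPP, §3.1] concerns positive characteristic, and ends: "it is conceivable that any theory interpretable in $ACF_p$ has the $CBP$." Blossier and Jimenez [BJ, §1] record this as an open conjecture. Loesch and Palacín [LP] gave evidence for it: commutative unitary local rings of finite Morley rank and positive characteristic with infinite residue field have the CBP.

### New results

**Theorem A.** Let $p$ be a prime or $0$. There is a structure $M$ in a finite language, interpretable without parameters in a model of $\mathrm{ACF}_p$, with the following properties.

1. $\mathrm{Th}(M)$ is $\aleph_1$-categorical, and one sort $P$ of $M$ is a pure algebraically closed field of characteristic $p$.
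2. $\mathrm{Th}(M)$ does not have the CBP.
3. Every group definable with parameters in $M^{\mathrm{eq}}$ is definably isomorphic to an algebraic group over $P$. In particular, the group version of the CBP holds.

Parts 1 and 2 refute the conjecture for every prime $p$. Parts 2 and 3 show that the CBP is strictly stronger than its group version, and that it does not even follow from internality of all definable groups. To my knowledge this separation is new in characteristic zero as well.

The example of [HPP] gets its automorphisms from derivations, which vanish on perfect fields of characteristic $p$. We get ours from the following graph.

Throughout, $K$ is a monster model of $\mathrm{ACF}_p$ and $k$ is the algebraic closure of its prime field. For $X\subseteq K^n$ and a subfield $k_0$, write $X(k_0)=X\cap k_0^n$. Put
$$D=56 .$$

**Theorem B.** There are a set $X\subseteq K^5$ and a symmetric irreflexive relation $E$ on $X$, both definable without parameters in the field $K$, with the following properties.

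* **(G1)** Let $k_0\subseteq K$ be an algebraically closed subfield, and let $Z\subseteq X$ be a finite set not contained in $X(k_0)$. Then some $z\in Z\setminus X(k_0)$ has at most $D$ neighbours in $Z$.
* **(G2)** There is an edge $\{a,b\}$ such that $a$ is not algebraic over $k(b)$ and $b$ is not algebraic over $k(a)$.
* **(G3)** For each $x\in X$, the set $E(x)$ of neighbours of $x$ is contained in an irreducible curve.

Over each vertex of this graph we place an affine space, and for each edge we impose one linear relation. Property (G1) lets us solve these relations one vertex at a time, which produces many automorphisms fixing the field.

Detecting non-internality by automorphisms of a cover of a field is the strategy of [HPP]. The height estimate in §2 is a function field version of the determinant method (compare [BP]), in the spirit of Zhang's lower bound for the essential minimum [Zh]. The closure operation in §5 is modelled on Hrushovski's self-sufficient closure [Hr]. We use basic stability theory as in [Pi1].

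## 2. A sparse algebraic graph

Let $A_d$ be the space of forms of degree $d$ in five variables, over the field under consideration. We have
$$\dim A_1=5,\quad \dim A_2=15,\quad \dim A_3=35,\quad \dim A_5=126,\quad \dim A_7=330.$$

We use the following standard facts, valid in every characteristic (see [Ha, II, Exercise 8.4]). Three quadrics whose common zero scheme in $\mathbb P^4$ has dimension one form a regular sequence, and they generate the full homogeneous ideal of that scheme. The scheme has degree $8$. If it is smooth, it is geometrically integral. The triples defining a smooth curve form a nonempty open subset of $A_2^3$.

Let $\nu(x)$ be the column vector of the $15$ quadratic monomials in $x=(x_0,\dots,x_4)$. Let $\mathcal F$ be the vector space of forms
$$F(x,y)=\nu(x)^{\mathsf T}\,N\,\nu(y),\qquad N\text{ a symmetric }15\times15\text{ matrix}.$$
These satisfy $F(x,y)=F(y,x)$. For each $x\ne0$, the linear map $\mathcal F\to A_2$ given by $F\mapsto F(x,\cdot)$ is surjective. Indeed, after a change of basis this says that the first row of a symmetric matrix is arbitrary.

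For $\mathbf F=(F_1,F_2,F_3)\in\mathcal F^3$ and $x\in\mathbb P^4$, let $C_x\subseteq\mathbb P^4$ be the scheme defined by the three quadrics $F_i(x,\cdot)$.

**Lemma 2.1.** There is $\mathbf F\in\mathcal F^3$ with coefficients in $k$ such that:

(a) $\dim C_x=1$ for every $x\in\mathbb P^4(K)$;

(b) $C_x$ is smooth for all $x$ in a nonempty open subset of $\mathbb P^4$.

*Proof.* Let $\Delta\subseteq A_2^3$ be the closed set of triples whose common zero set has dimension at least two. We claim that $\Delta$ has codimension at least $6$.

If $(Q_1,Q_2,Q_3)\in\Delta$, then for some $i$ the quadric $Q_i$ vanishes on an irreducible component $Y$ of the zero set of $Q_1,\dots,Q_{i-1}$. (For $i=1$, take $Y=\mathbb P^4$.) Any such component has dimension at least two, so its homogeneous coordinate ring contains three algebraically independent linear forms. Their six quadratic monomials are linearly independent. Vanishing on $Y$ therefore imposes at least six independent linear conditions on $Q_i$. For fixed $Q_1,\dots,Q_{i-1}$ there are only finitely many components $Y$, and the claim follows.

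Now consider the closed set
$$\{(x,\mathbf F)\in\mathbb P^4\times\mathcal F^3:\ \mathbf F(x,\cdot)\in\Delta\}.$$
By the surjectivity noted above, each of its fibres over $\mathbb P^4$ has codimension at least $6$ in $\mathcal F^3$. So it has dimension at most $\dim\mathcal F^3-2$, and its image in $\mathcal F^3$ is a proper closed subset. Thus (a) holds on a nonempty open subset of $\mathcal F^3$.

Fix a point $x^0\in\mathbb P^4(k)$. By surjectivity again, the condition that $C_{x^0}$ be a smooth curve defines a nonempty open subset of $\mathcal F^3$, and this condition implies (b). The two open sets have a common $k$-point. ∎

Fix such an $\mathbf F$. Let $k'\subseteq K$ be algebraically closed, and let $L\subseteq K$ be a function field in one variable over $k'$, with smooth projective model $\Sigma$. A point $x\in\mathbb P^4(L)$ is a morphism $\Sigma\to\mathbb P^4$, and its *height* is
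$$h(x)=\deg x^*\mathcal O(1).$$
We have $h(x)\ge0$, with equality exactly when $x\in\mathbb P^4(k')$.

**Lemma 2.2.** Suppose $x\in\mathbb P^4(L)$ and $C_x$ is smooth. If $y_1,\dots,y_{57}$ are distinct points of $C_x(L)$, then
$$\max_j h(y_j)\ \ge\ \frac{366}{364}\,h(x).$$

*Proof.* Put $\mathcal L=x^*\mathcal O(1)$. Each $F_i(x,\cdot)$ is a global section of $\mathcal L^{2}\otimes A_2$ on $\Sigma$. The degree $7$ part of their Koszul complex is a complex of vector bundles
$$0\to\mathcal L^{-6}\otimes A_1\to(\mathcal L^{-4}\otimes A_3)^{\oplus3}\to(\mathcal L^{-2}\otimes A_5)^{\oplus3}\to\mathcal O_\Sigma\otimes A_7 .$$
Let $\mathcal V$ be the cokernel of the last map.

By Lemma 2.1(a), the three quadrics form a regular sequence at *every* point of $\Sigma$. The displayed sequence is therefore exact on every fibre, and its maps have constant rank. Hence $\mathcal V$ is a vector bundle and the complex is a resolution of it. Additivity of rank and degree gives
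$$\operatorname{rk}\mathcal V=330-3\cdot126+3\cdot35-5=52,$$
$$\deg\mathcal V=(2\cdot3\cdot126-4\cdot3\cdot35+6\cdot5)\,h(x)=366\,h(x).$$

Evaluation at $y_j$ defines a map $\mathcal O_\Sigma\otimes A_7\to y_j^*\mathcal O(7)$. Since $F_i(x,y_j)=0$ for all $i$, it factors through a map
$$\epsilon_j:\mathcal V\to y_j^*\mathcal O(7).$$

The generic fibre $\mathcal V_L$ is the degree $7$ part of the homogeneous coordinate ring of $C_x$. The curve $C_x$ is geometrically integral of degree $8$. By Bézout's theorem, a form of degree $7$ vanishing at $57>7\cdot8$ of its points vanishes on the whole curve. So the $\epsilon_j$ have no common kernel on $\mathcal V_L$.

We can therefore choose a set $J$ of $52$ indices such that
$$\mathcal V\to\bigoplus_{j\in J}y_j^*\mathcal O(7)$$
is an isomorphism at the generic point. Its determinant is a nonzero map of line bundles on $\Sigma$. Comparing degrees,
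$$366\,h(x)\le7\sum_{j\in J}h(y_j)\le364\max_jh(y_j).\qquad∎$$

*Proof of Theorem B.* Identify $K^4$ with a standard affine chart of $\mathbb P^4(K)$. Let $X_{\mathbf F}$ be the open set of $x\in K^4$ for which $C_x$ is smooth. Join distinct $x,y\in X_{\mathbf F}$ by an edge when $F_1(x,y)=F_2(x,y)=F_3(x,y)=0$. This relation is symmetric.

To remove parameters, let $\theta\in k$ be a primitive element for the field generated over the prime field by the coefficients of $\mathbf F$. For $\tau\in\mathrm{Aut}(K)$, the triple $\tau\mathbf F$ depends only on $\tau\theta$, and it again satisfies Lemma 2.1. Let
$$X=\bigcup_{\tau}\ \{\tau\theta\}\times X_{\tau\mathbf F}\ \subseteq K^5,$$
and let $(X,E)$ be the disjoint union of these finitely many graphs. Both $X$ and $E$ are constructible and $\mathrm{Aut}(K)$-invariant, so they are definable without parameters. Property (G3) holds by construction.

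*Proof of (G2).* The closed subset of $\mathbb P^4\times\mathbb P^4$ defined by $F_1,F_2,F_3$ is nonempty, and each of its components has dimension at least $5$. All its fibres over either factor have dimension one. Hence each component has dimension exactly $5$ and dominates both factors.

Let $(a',b')$ be a generic point over $k$ of one component. Each of $a',b'$ is generic in $\mathbb P^4$, so both lie in $X_{\mathbf F}$. The field $k(a',b')$ has transcendence degree one over each of $k(a')$ and $k(b')$. Take $a=(\theta,a')$ and $b=(\theta,b')$.

*Proof of (G1).* Let $u_1,\dots,u_r$ be a transcendence basis of $k_0(Z)$ over $k_0$. By hypothesis $r\ge1$. Let $k'$ be the algebraic closure of $k_0(u_1,\dots,u_{r-1})$ in $K$, and put $L=k'(Z)$. This is a function field in one variable over $k'$.

Give each vertex of $Z$ the height of the corresponding point of $\mathbb P^4(L)$, and choose $z\in Z$ of maximal height. Since $L\ne k'$, we have $h(z)>0$. In particular $z\notin X(k_0)$. If $z$ had $57$ neighbours in $Z$, then Lemma 2.2, applied to the appropriate $\tau\mathbf F$, would give one of strictly greater height. ∎

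From now on we use only the statement of Theorem B.

## 3. The structure

Let $V$ be the $K$-vector space of polynomials in five variables of total degree at most $8D$. We identify it with a power of $K$ by taking coefficients. For $y\in K^5$, let $\mathrm{ev}_y\in V^\vee$ be evaluation at $y$. We will use the following interpolation property.

> **(I)** The functionals $\mathrm{ev}_y$ at any $8D+1$ or fewer distinct points are linearly independent. Equivalently, the values of an element of $V$ at these points can be prescribed arbitrarily.

Indeed, a suitable product of at most $8D$ affine linear functions vanishes at all the points except any chosen one.

The structure $M$ has two sorts,
$$P=K,\qquad S=X\times V,$$
and carries:

* the field structure on $P$;
* the projection $\pi:S\to X\subseteq P^5$, given by $\pi(x,f)=x$;
* the action of $V$, regarded as a power of $P$, on $S$, given by $v*(x,f)=(x,f+v)$;
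* the binary relation $R$ on $S$ given by
$$R\big((x,f),(y,g)\big)\iff E(x,y)\ \text{ and }\ f(y)=g(x).$$

The projection $S\to V$ is not part of the language.

The structure $M$ is definable without parameters in the field $K$. Consequently:

* $M$ is saturated and of finite Morley rank;
* the structure induced on $P$ is that of a pure field;
* an element algebraic over a tuple in $M$ is algebraic over it in the field sense;
* $\mathrm{Aut}(K)$ acts coordinatewise by automorphisms of $M$;
* for each algebraically closed subfield $k_0$, the points with coordinates in $k_0$ form an elementary substructure $M(k_0)$.

Unless stated otherwise, model-theoretic notions refer to $M^{\mathrm{eq}}$.

*Proof of Theorem A(1).* In any model $M'$ of $\mathrm{Th}(M)$, the fibres of $\pi$ over $X$ are nonempty and $V$ acts regularly on each. Hence $|M'|=|P(M')|$, and no proper elementary substructure of $M'$ contains $P(M')$. By $\omega$-stability, $M'$ is then prime over $P(M')$.

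Suppose $M'$ and $M''$ have the same uncountable cardinality. Their fields are isomorphic, and a field isomorphism is a partial elementary map because $P$ is pure. It extends to an elementary embedding $M'\to M''$. The image contains $P(M'')$, so it is all of $M''$. ∎

Let $\Gamma$ be the $K$-vector space of all families $\gamma=(\gamma_x)_{x\in X}$ of elements of $V$ satisfying
$$\gamma_x(y)=\gamma_y(x)\qquad\text{for every edge }\{x,y\}.\tag{1}$$
No definability is required of $x\mapsto\gamma_x$. Each $\gamma\in\Gamma$ defines an automorphism of $M$, which is the identity on $P$ and sends $(x,f)$ to $(x,f+\gamma_x)$.

Conversely, an automorphism fixing $P$ pointwise preserves each fibre of $\pi$ and commutes with the action of $V$. So it translates the fibre over $x$ by some $\gamma_x\in V$. Since $R((x,0),(y,0))$ holds for every edge, these translations satisfy (1). Thus $\Gamma=\mathrm{Aut}(M/P)$.

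For an algebraically closed subfield $k_0$, put
$$\Gamma_{k_0}=\{\gamma\in\Gamma:\gamma_x=0\text{ for all }x\in X(k_0)\}=\mathrm{Aut}\big(M/P\cup M(k_0)\big).$$

**Lemma 3.1.** Let $\{x,y\}$ be an edge with $x,y\notin X(k_0)$. Then some $\gamma\in\Gamma_{k_0}$ has $\gamma_x(y)=1$.

*Proof.* The requirements form a system of linear equations over $K$ in the coefficients of the polynomials $\gamma_z$, each equation involving finitely many unknowns. Such a system is solvable unless some finite linear combination of the equations reads $0=1$. It therefore suffices to solve the equations that involve only vertices in a given finite set $Z$ containing $x$ and $y$.

Put $Z_0=Z\cap X(k_0)$. Applying (G1) repeatedly, and choosing the last vertex first, enumerate $Z\setminus Z_0$ as $z_1,\dots,z_n$ so that each $z_i$ has at most $D$ neighbours in
$$Z_{i-1}=Z_0\cup\{z_1,\dots,z_{i-1}\}.$$

Set $\gamma_z=0$ for $z\in Z_0$. Then choose the $\gamma_{z_i}$ in order, so that
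$$\gamma_{z_i}(w)=\gamma_w(z_i)\quad\text{for every neighbour }w\in Z_{i-1}\text{ of }z_i.$$
When $z_i$ is the earlier of $x$ and $y$, require in addition that $\gamma_{z_i}$ take the value $1$ at the later one.

Each step prescribes values at no more than $D+1$ distinct points, which is possible by (I). At the end, (1) holds for all edges within $Z$, and $\gamma_x(y)=\gamma_y(x)=1$. ∎

## 4. Failure of the canonical base property

By $\aleph_1$-categoricity, every type of $U$-rank one is nonorthogonal to $P$. So almost internality to the types of rank one is the same as almost internality to $P$. Recall that $\mathrm{stp}(c/t)$ is almost internal to $P$ if there is a small set $B\ni t$, independent from $c$ over $t$, with $c\in\mathrm{acl}(B\cup P)$.

Take an edge $\{a,b\}$ as in (G2), and put
$$s=(a,0),\qquad t=(b,0),\qquad c=\mathrm{Cb}(\mathrm{stp}(t/s)).$$
Then $R(s,t)$ holds, $a\notin\mathrm{acl}(t)$, and $b\notin\mathrm{acl}(s)$.

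Define an equivalence relation on $S$ by
$$u\sim u'\iff u'=v*u\ \text{ for some }v\in V\text{ vanishing on }E(\pi(u)).$$
It is definable without parameters in $M$. Let $[s]\in M^{\mathrm{eq}}$ be the class of $s$. Note that $a\in\mathrm{dcl}([s])$.

**Lemma 4.1.** $[s]\in\mathrm{acl}(c)$.

*Proof.* Let $\mathbf q(u)$ be the global nonforking extension of $\mathrm{stp}(t/s)$. Let $s_1,\dots,s_n$ be images of $s$ under automorphisms fixing $c$, and put $a_i=\pi(s_i)$. These automorphisms preserve $\mathbf q$, so $R(s_i,u)\in\mathbf q$ for every $i$.

Since $b\notin\mathrm{acl}(s)$, the image of $\mathbf q$ under $\pi$ is nonalgebraic. Hence the set
$$Y=\{\pi(u):R(s_1,u)\wedge\dots\wedge R(s_n,u)\}$$
is infinite. Every element of $Y$ is a neighbour of every $a_i$.

There are at most $D$ distinct points among the $a_i$. Otherwise, $D+1$ of them together with $D+1$ points of $Y$ would form a finite set in which every vertex has more than $D$ neighbours. No $a_i$ lies in $X(k)$, because $a$ does not. This would contradict (G1).

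Suppose $a_i=a_j$, and write $s_j=v*s_i$. By the definition of $R$, the polynomial $v$ vanishes on the infinite subset $Y$ of $E(a_i)$. By (G3) it vanishes on all of $E(a_i)$, so $s_i\sim s_j$.

Thus $[s]$ has at most $D$ conjugates over $c$. ∎

*Proof of Theorem A(2).* Suppose that $\mathrm{stp}(c/t)$ is almost internal to $P$, witnessed by $B$. Replace the imaginary elements of $B$ by representatives chosen independently from $c$ over $B$. We may then assume that $B\subseteq P\cup S$. By Lemma 4.1,
$$[s]\in\mathrm{acl}(B\cup P).\tag{2}$$

Since $a\in\mathrm{acl}(c)$, the tuple $a$ is independent from $B$ over $t$. As $a\notin\mathrm{acl}(t)$, it follows that $a\notin\mathrm{acl}(B)$.

Let $k_0=\mathrm{acl}(B)\cap P$, a small algebraically closed subfield. Then $a\notin X(k_0)$. Also $\pi(B\cap S)\subseteq X(k_0)$, so $\Gamma_{k_0}$ fixes $B\cup P$ pointwise.

The definable set $E(a)$ is infinite by (G2), so it contains some $y\notin X(k_0)$. By Lemma 3.1, choose $\gamma\in\Gamma_{k_0}$ with $\gamma_a(y)=1$. For each $\lambda\in K$, the automorphism $\lambda\gamma\in\Gamma_{k_0}$ sends $s$ to $(a,\lambda\gamma_a)$. These elements are pairwise inequivalent under $\sim$, because the polynomials $\lambda\gamma_a$ take different values at $y\in E(a)$.

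So $[s]$ has infinitely many conjugates over $B\cup P$, contradicting (2). ∎

## 5. All definable groups are algebraic

The proof of Theorem A(3) is a counting argument. In a group, $2n$ independent generic elements have $n^2$ pairwise independent products. If the group were not internal to $P$, each product would need its own vertex in a set of size $O(n)$.

Fix a small algebraically closed subfield $k_0$, and write
$$X^*=X\setminus X(k_0),\qquad\Gamma_0=\Gamma_{k_0}.$$

### Closed sets

Call a finite set $Z\subseteq X^*$ *closed* if there is no nonempty finite $U\subseteq X^*\setminus Z$ in which every vertex has at least $4D$ neighbours in $U\cup Z\cup X(k_0)$.

**Lemma 5.1.** Every finite $Z_0\subseteq X^*$ is contained in a closed set $Z$ with $|Z|\le2|Z_0|$.

*Proof.* For finite $Z\subseteq X^*$, let $e(Z)$ be the number of edges within $Z\cup X(k_0)$ having at least one end in $Z$. Apply (G1) to the union of $Z$ with an arbitrary finite subset of $X(k_0)$, and remove the vertices of $Z$ one at a time. This gives $e(Z)\le D|Z|$.

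If $U$ witnesses that $Z$ is not closed, then at least $4D|U|/2$ edges within $U\cup Z\cup X(k_0)$ meet $U$. Hence
$$e(Z\cup U)\ge e(Z)+2D|U|.$$

Start with $Z_0$ and keep adjoining such witnesses. After a total of $\ell$ vertices have been added, we have $2D\ell\le D(|Z_0|+\ell)$, so $\ell\le|Z_0|$. The process therefore stops at a closed set of the required size. ∎

### Linear functionals on $\Gamma_0$

Let $\Lambda=\bigoplus_{x\in X^*}V^\vee$. Its full dual space is $\prod_{x\in X^*}V$, under the pairing
$$\langle\omega,\gamma\rangle=\sum_x\omega_x(\gamma_x).$$
We extend elements of this product by zero on $X(k_0)$.

Choose an orientation $e=(x,y)$ for each edge meeting $X^*$, and define $\rho_e\in\Lambda$ by
$$\langle\rho_e,\gamma\rangle=\gamma_x(y)-\gamma_y(x).$$
Then $\Gamma_0$ is the annihilator of the $\rho_e$ in the full dual of $\Lambda$. Consequently, an element of $\Lambda$ vanishes on $\Gamma_0$ if and only if it is a finite linear combination of the $\rho_e$.

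Let $k_1\supseteq k_0$ be a small algebraically closed subfield. Call $\eta\in\Lambda$ *$k_1$-rational* if its support lies in $X(k_1)$ and each $\eta_x$ takes values in $k_1$ on the monomials.

**Lemma 5.2.** Let $Z$ be closed, with $Z\cap X(k_1)=\varnothing$. Suppose $\omega\in\Lambda$ is supported on $Z$, that $\eta\in\Lambda$ is $k_1$-rational, and that $\omega$ and $\eta$ agree on $\Gamma_0$. Then $\eta$ vanishes on $\Gamma_0$.

*Proof.* Write
$$\eta-\omega=\sum_{e\in H}\lambda_e\rho_e,$$
where $H$ is a finite set of edges and every $\lambda_e$ is nonzero.

If both ends of $e$ lie in $X(k_1)$ and $\lambda_e\in k_1$, then $\lambda_e\rho_e$ is $k_1$-rational. Subtracting it from $\eta$ changes neither the hypotheses nor the restriction of $\eta$ to $\Gamma_0$. We may therefore assume:

> $(*)$ No $e\in H$ has both ends in $X(k_1)$ and $\lambda_e\in k_1$.

Let $U$ be the set of endpoints of edges of $H$ that lie in $X^*\setminus Z$. Fix $x\in U$, and let $y_1,\dots,y_d$ be its neighbours in $H$, so $d\ge1$. Since $\omega_x=0$,
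$$\eta_x=\sum_{i=1}^d\mu_i\,\mathrm{ev}_{y_i},$$
where $\mu_i\ne0$ is, up to sign, the coefficient of the edge $\{x,y_i\}$.

Suppose $d<4D$. By (I) we have $\eta_x\ne0$, so $x\in X(k_1)$. For every $\tau\in\mathrm{Aut}(K/k_1)$, rationality of $\eta_x$ gives
$$\sum_i\mu_i\,\mathrm{ev}_{y_i}=\sum_i\tau(\mu_i)\,\mathrm{ev}_{\tau(y_i)}.$$
Fewer than $8D$ points occur in this equation. By (I), $\tau$ permutes the finitely many pairs $(y_i,\mu_i)$. These pairs are thus algebraic over $k_1$, and so have coordinates in $k_1$. This contradicts $(*)$.

Hence every vertex of $U$ has at least $4D$ neighbours in $H$, and all of these lie in $U\cup Z\cup X(k_0)$. Since $Z$ is closed, $U$ is empty. It follows that $\eta_x=0$ for $x\in X^*\setminus Z$. Also $\eta_x=0$ for $x\in Z$, because $Z\cap X(k_1)=\varnothing$. So $\eta=0$. ∎

**Lemma 5.3.** Let $Z$ be closed, with $Z\cap X(k_1)=\varnothing$, and let $g\in M(k_1)^{\mathrm{eq}}$. If $g$ is fixed by every $\gamma\in\Gamma_0$ that vanishes on $Z$, then $g$ is fixed by all of $\Gamma_0$.

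*Proof.* For finite $Y\subseteq X^*$, let $r_Y:\Gamma_0\to V^Y$ be the restriction map. Put
$$W=\{\gamma\in\Gamma_0:\ \lambda\gamma\text{ fixes }g\text{ for all }\lambda\in K\}.$$
This is a $K$-subspace of $\Gamma_0$, and by hypothesis it contains $\ker r_Z$. Since $g$ is represented by a finite tuple from $M(k_1)$, there is also a finite $Y\subseteq X(k_1)\cap X^*$ with $\ker r_Y\subseteq W$.

Each $\tau\in\mathrm{Aut}(K/k_1)$ fixes $g$. It acts semilinearly on $\Gamma_0$ by conjugation, according to the formula
$$(\tau\gamma\tau^{-1})_{\tau x}=\tau(\gamma_x).$$
So it preserves $W$. Since $\tau$ fixes $Y$ pointwise, the subspace $r_Y(W)\subseteq V^Y$ is invariant under the coordinatewise action of $\mathrm{Aut}(K/k_1)$. It is therefore cut out by linear forms with coefficients in $k_1$.

Let $\eta$ be one of these forms, regarded as a $k_1$-rational element of $\Lambda$. It vanishes on $W$, and hence on $\ker r_Z$. Its restriction to $\Gamma_0$ thus factors through $r_Z$, and so agrees with some $\omega\in\Lambda$ supported on $Z$. By Lemma 5.2, $\eta$ vanishes on $\Gamma_0$.

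It follows that $r_Y(W)=r_Y(\Gamma_0)$. Since $\ker r_Y\subseteq W$, we conclude that $W=\Gamma_0$. ∎

### Proof of Theorem A(3)

Let $G$ be a group definable in $M^{\mathrm{eq}}$. Choose $k_0$ so that $G$ is defined over $M(k_0)$. Then $\Gamma_0$ acts on $G$ by group automorphisms. Fix $m$ such that every element of $G$ is represented by a tuple with at most $m$ entries from $S$.

**Claim.** $\Gamma_0$ fixes $G$ pointwise.

The group $G$ is also interpretable in the field $K$ over $k_0$. In the proof of the claim, types, genericity, connected components and independence are all taken in the sense of the field $K$, over $k_0$.

Suppose the claim fails. Every element of $G$ is a product of two generic elements, so some generic element is moved by $\Gamma_0$. Let $q$ be its type. Since $\mathrm{Aut}(K/k_0)$ normalizes $\Gamma_0$, every realization of $q$ is moved by some element of $\Gamma_0$.

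Take $n>4m$. Choose independent elements $g_1,\dots,g_n,h_1,\dots,h_n$, where the $g_i$ realize $q$ and the $h_j$ are generic in the connected component $G^0$. Each product $g_ih_j$ is generic and lies in the same coset of $G^0$ as $g_i$, so it realizes $q$. The $n^2$ products are pairwise independent, since of any two of them, each has a generic factor not occurring in the other.

Let $k_{ij}$ be the field of elements of $K$ algebraic over $k_0$ and $g_ih_j$. By elimination of imaginaries in $K$, and since $k_{ij}\prec K$, the element $g_ih_j$ has a representative with coordinates in $k_{ij}$. That is,
$$g_ih_j\in M(k_{ij})^{\mathrm{eq}}.$$
By pairwise independence, any two of the fields $k_{ij}$ intersect in $k_0$. The $n^2$ sets $X(k_{ij})\cap X^*$ are therefore pairwise disjoint.

Choose representatives for the $2n$ elements $g_i,h_j$. Let $Z_0$ consist of the points of $X^*$ that are projections of their entries from $S$. Then $|Z_0|\le2nm$. By Lemma 5.1 there is a closed set $Z\supseteq Z_0$ with $|Z|\le4nm$.

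Any $\gamma\in\Gamma_0$ vanishing on $Z$ fixes all the $g_i$ and $h_j$, and hence all the products $g_ih_j$. No product is fixed by the whole of $\Gamma_0$. By Lemma 5.3, $Z$ meets every set $X(k_{ij})\cap X^*$. Thus
$$n^2\le|Z|\le4nm,$$
contradicting $n>4m$. This proves the claim.

We return to the structure $M$. By stability, $P$ is stably embedded. In a saturated model, an element fixed by all automorphisms over a stably embedded definable set and a small parameter set lies in their definable closure (see [CH, Appendix, Lemma 1]). Since $\Gamma_0=\mathrm{Aut}(M/P\cup M(k_0))$, the claim gives
$$G\subseteq\mathrm{dcl}\big(P\cup M(k_0)\big).$$

By compactness, $G$ is a definable image of a definable subset of a power of $P$. The field $P$ is pure and eliminates imaginaries, so $G$ is definably isomorphic to a group definable in $P$. By the Weil–Hrushovski theorem [Po, Theorem 4.13], every group definable in an algebraically closed field is definably isomorphic to an algebraic group.

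In particular every type in $G$ is internal to $P$, so the group version of the CBP holds. This completes the proof of Theorem A. ∎

## 6. Concluding remarks

The Question in [HPP] first asks about the literal analogue of their tangent bundle structure in characteristic $p$. That structure does have the CBP. The tangent bundle of the curve $y=x^p$ is
$$\{((x,u),(x^p,0)):x,u\in K\},$$
and its second projection is the zero section. So the cover is in definable bijection with $P^2$. Together with Theorem A, this answers both parts of the Question.

We have made no attempt to minimize the Morley rank of $M$. Our argument also does not decide whether the group version of the CBP can fail in some other structure interpretable in $\mathrm{ACF}_p$ with $p>0$.

## References

[BJ] T. Blossier and L. Jimenez, *CM-trivial structures without the canonical base property*, Model Theory 1 (2022), 31–54.

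[BP] E. Bombieri and J. Pila, *The number of integral points on arcs and ovals*, Duke Math. J. 59 (1989).

[CHY] B. Castle, A. Hasson and J. Ye, *Zilber's trichotomy in Hausdorff geometric structures*, preprint, 2024.

[Ch] Z. Chatzidakis, *A note on canonical bases and one-based types in supersimple theories*, Confluentes Math. 4 (2012).

[CH] Z. Chatzidakis and E. Hrushovski, *Model theory of difference fields*, Trans. Amer. Math. Soc. 351 (1999).

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[Hr] E. Hrushovski, *A new strongly minimal set*, Ann. Pure Appl. Logic 62 (1993).

[HPP] E. Hrushovski, D. Palacín and A. Pillay, *On the canonical base property*, Selecta Math. 19 (2013); arXiv:1205.5981.

[Lo1] M. Loesch, *Additive covers and the canonical base property*, arXiv:2011.09995.

[Lo2] M. Loesch, *A (possibly new) structure without the canonical base property*, arXiv:2103.11968.

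[LP] M. Loesch and D. Palacín, *Rings of finite Morley rank without the canonical base property*, arXiv:2306.09167.

[MP] R. Moosa and A. Pillay, *On canonical bases and internality criteria*, Illinois J. Math. 52 (2008).

[PP] D. Palacín and A. Pillay, *On definable Galois groups and the strong canonical base property*, arXiv:1601.03345.

[Pi1] A. Pillay, *Geometric Stability Theory*, Oxford University Press, 1996.

[Pi2] A. Pillay, *Model-theoretic consequences of a theorem of Campana and Fujiki*, Fund. Math. 174 (2002).

[PZ] A. Pillay and M. Ziegler, *Jet spaces of varieties over differential and difference fields*, Selecta Math. 9 (2003).

[Po] B. Poizat, *Stable Groups*, American Mathematical Society, 2001.

[Zh] S. Zhang, *Positive line bundles on arithmetic varieties*, J. Amer. Math. Soc. 8 (1995).
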